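\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Zeros of vector-valued modular forms]{The zeros of vector-valued\\
Picard and Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the zeros of all vector-valued Picard modular forms of weight
$(j,k)$ become equidistributed when $k/j$ tends to zero. The forms need not be
Hecke eigenforms. The relative error is $O((k/j)\log (j/k))$, and modular curves
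show that this is best possible. The same bound holds for Siegel and Hilbert
modular forms, and for every irreducible lattice acting on a bounded symmetric
domain. We also obtain a sharp bound for the order of vanishing at a point.
\end{abstract}

\maketitle

\begin{section}{Introduction}
A Picard modular form of weight $(j,k)$ attaches to each point of the $2$-ball a
binary form of degree $j$. For discriminant $-3$ this was made concrete by
Cl\'ery and van der Geer \cite{CvdG}: the value of such a form at the curve
$y^3f_1=f_4$ is a covariant of the pair of binary forms $(f_4,f_1)$. They used
this to determine a module of forms with $j=4$. It is natural to ask what the
forms look like when $j$ is large. The roots of the binary forms sweep out a
divisor in a $\PP^1$-bundle over the ball, and we study the distribution of this
divisor.

For elliptic modular forms the zeros of Hecke cusp forms of large weight are
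equidistributed. Rudnick \cite{Rudnick} deduced this from the equidistribution of
mass, which was then proved by Holowinsky and Soundararajan \cite{HS}; a rate that
saves a power of the logarithm of the weight is given in \cite{LMR}. Marshall
\cite{Marshall} and Nelson \cite{Nelson} treated Hilbert eigenforms. For Siegel
modular forms of degree $2$, J\"a\"asaari, Lester and Saha \cite{JLS} treated
Saito--Kurokawa lifts under the generalized Riemann hypothesis. For random
sections of a positive line bundle there is the theorem of Shiffman and Zelditch
\cite{SZ}. In these results one has to single out special forms, since the zeros
of the powers of a fixed form do not move.

Here we show that near a wall of the cone of weights nothing of the kind is
needed: the zeros of \emph{every} modular form are equidistributed.

Let $D=G/K$ be a bounded symmetric domain of dimension at least $2$ and let
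$\Gamma\subset G$ be an irreducible lattice. It need not be cocompact or
arithmetic. A vector-valued modular form of highest weight $\lambda$ can be viewed
as a section $F$ of a line bundle on the flag bundle $\cF\to D$. We write $Z(F)$
for its divisor, $\omega_\lambda$ for the invariant Chern form of the line bundle,
and $d=\dim \cF$. For a test form $\varphi$ of type $(d-1,d-1)$ we put
$$
e(F,\varphi)=\int_{Z(F)}\varphi-\int_{\cF}\omega_\lambda\wedge\varphi\, .
$$
The second integral is linear in $\lambda$, and equidistribution of the zeros
means that $e(F,\varphi)=o(|\lambda|)$.

The weight has a smallest non-compact coordinate $k(\lambda)$, defined in Section
\ref{sec-forms}. For Picard modular forms of weight $(j,k)$ it is $k$, for Siegel
modular forms of weight $k_1\geq\cdots\geq k_g$ it is $k_g$, and for Hilbert
modular forms of weight $(k_1,\ldots,k_n)$ it is $\min k_i$. Throughout we write
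$$
\kappa=1+k(\lambda),\qquad N=1+|\lambda|\, .
$$

\begin{theorem}\label{thm-zeros}
For every compact set $\Omega\subset\cF$ there is a constant $C$ such that
$$
|e(F,\varphi)|\leq C\,\kappa\,\log(2N/\kappa)\,\|dd^c\varphi\|_\infty
$$
for every weight $\lambda$, every non-zero modular form $F$ of weight $\lambda$ on
$\Gamma$ and every test form $\varphi$ with support in $\Omega$.
\end{theorem}

Thus for Picard modular forms, or Siegel modular forms of degree $2$, with $k$
fixed, the main term has size $j$ and the error is $O(\log j)$. Neither the factor
$\kappa$ nor the logarithm can be improved.

\begin{theorem}\label{thm-sharp}
Let $\Gamma$ be torsion-free. There is a constant $k_1$ with the following
properties.
\begin{enumerate}
\item There are a test form $\varphi$ and a constant $c>0$ such that in every
weight with $k(\lambda)\geq k_1$ some form $F\neq 0$ has
$|e(F,\varphi)|\geq c\,\kappa$.
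\item Suppose that $G={\rm SU}(2,1)$ and that $\Gamma\backslash D$ contains a
compact totally geodesic complex curve. For every sequence of weights $(j,k)$ with
$k\geq k_1$ and $j/k\to\infty$ there are non-zero forms $F_{j,k}$ of these weights
and a test form $\varphi$ with
$$
\limsup \frac{|e(F_{j,k},\varphi)|}{k\log (j/k)}>0\, .
$$
\end{enumerate}
\end{theorem}

Together the two theorems decide when equidistribution holds for all forms on a
torsion-free group. Along a sequence of weights with $k(\lambda)\geq0$ and
$|\lambda|\to\infty$ it does so if and only if $k(\lambda)/|\lambda|\to0$.

The method also shows that a modular form cannot vanish at a point to much higher
order than a count of constants would predict.

\begin{theorem}\label{thm-order}
For every compact set $\Omega\subset \cF$ there is a constant $C$ such that every
non-zero modular form $F$ of weight $\lambda$ satisfies
$$
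\ord_x F\leq C\,(\kappa N^{d-1})^{1/d}\qquad\text{for all } x\in\Omega\, .
$$
\end{theorem}

For Picard modular forms with $j\geq k\geq1$ the bound is $C(j^2k)^{1/3}$. It is
attained up to a constant, see Corollary \ref{cor-attained}. For the covariants of
\cite{CvdG} we find the following.

\begin{corollary}\label{cor-covariants}
For $j$ in an infinite set of integers let $J_j$ be a non-zero covariant that
corresponds to a holomorphic Picard modular form of weight $(j,k_j)$ for
discriminant $-3$, with $k_j\leq j/(\log j)^4$. Then for almost every pair
$(f_4,f_1)$ the roots of the binary forms $J_j(f_4,f_1)$ become equidistributed on
$\PP^1$ for the measure
$$
\frac{i}{2\pi}\,\partial\bar\partial\log\big(|h_1|^2+|h_2|^2\big)\, ,
$$
where $h_1,h_2$ is an orthonormal basis of the space of linear forms for the norm
\begin{equation}\label{hodge}
\|h\|^2=\int_{\CC}\frac{|h(x,1)|^2}{|f_4(x,1)|^{4/3}\,|f_1(x,1)|^{2/3}}\;
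i\,dx\wedge d\bar x\, .
\end{equation}
\end{corollary}

The idea of the proof is the following. The flag bundle is foliated by discs, the
orbits of a subgroup locally isomorphic to ${\rm SL}(2,\RR)$. Along these discs
$F$ behaves like a form of weight $k(\lambda)$ in one variable, however large
$\lambda$ is. A small power of $|F|$ therefore has small derivatives along the
leaves, and a spectral gap forces it to be nearly constant. For Picard modular
surfaces the closed leaves lie over the modular curves, and these produce the
logarithm in Theorem \ref{thm-sharp}.

Several ingredients have a history. The dynamics of this foliation was used by
M\"oller and Toledo \cite{MT} and by Koziarz and Maubon \cite{KoMa} to study
totally geodesic curves. Classes on the boundary of the nef cone that contain only
one positive current occur on K3 surfaces and hyperk\"ahler manifolds, see
\cite{FT,SSV}; Theorem \ref{thm-zeros} is a quantitative statement of this kind.
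The integration by parts in Proposition \ref{prop-variance} is the usual
Caccioppoli argument.

We do not prove equidistribution of mass. Nor do we decide whether the zeros of
Hecke eigenforms are equidistributed when $k(\lambda)$ is comparable to
$|\lambda|$, as it is for scalar-valued Picard or Siegel modular forms.
\end{section}

\tableofcontents

\begin{section}{Modular forms on the flag bundle}\label{sec-forms}
Let $G$ be a connected semisimple linear Lie group without compact factors and $K$
a maximal compact subgroup. We assume that $D=G/K$ is Hermitian of dimension at
least $2$. Let $\Gamma\subset G$ be an irreducible lattice; if $G$ is simple this
means any lattice. We write $\vol$ for the invariant probability measure on
$\Gamma\backslash G$, and integrals without further indication refer to it.

Let $T\subset K$ be a maximal torus. We have the usual decomposition
$\mathfrak g_\CC=\mathfrak p^-\oplus\mathfrak k_\CC\oplus\mathfrak p^+$, and we
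order the roots so that those of $\mathfrak p^+$ are positive. Each simple factor
of $G$ has exactly one non-compact simple root; call these
$\beta_1,\ldots,\beta_r$. By a weight we mean a character $\lambda$ of $T$ that is
dominant for the compact roots. We put
$$
k(\lambda)=\min_i \lambda(\beta_i^\vee)\, ,
$$
and we fix a norm on weights with $|\lambda(\beta_i^\vee)|\leq|\lambda|$ for all
$i$, so that $\kappa\leq N$.

Let $\mathfrak n$ be the sum of $\mathfrak p^-$ and the root spaces of the positive
compact roots. A \emph{modular form of weight $\lambda$} is a smooth function
$F:\Gamma\backslash G\to\CC$ of moderate growth such that
$$
F(gt)=\lambda(t)F(g)\quad (t\in T),\qquad XF=0\quad (X\in\mathfrak n)\, .
$$
Here the Lie algebra acts by differentiation on the right. This agrees with the
classical notion: one lifts a holomorphic vector-valued form on $D$ to $G$ by the
factor of automorphy and takes the coordinate that is a highest weight vector for
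$K$. Forms with a character of finite order are covered by passing to its kernel.

For $G={\rm SU}(2,1)$, with compact simple root $\alpha$ and non-compact simple
root $\beta$, the weight $(j,k)$ of \cite{CvdG} is given by
$j=\lambda(\alpha^\vee)$ and $k=\lambda(\beta^\vee)$. For example, $1$-forms have
$\lambda=\alpha+\beta$, that is, weight $(1,1)$.

The flag bundle is $\cF=G/T$. It has an invariant complex structure with
antiholomorphic tangent space $\mathfrak n$ at the base point $o$, and the map
$\cF\to D$ is holomorphic with fibre $K/T$. The dimension $d\geq 2$ is the number
of positive roots. A modular form of weight $\lambda$ is a $\Gamma$-invariant
holomorphic section of a homogeneous line bundle $L_\lambda$ on $\cF$, and $|F|$ is
its norm for the invariant metric.

On a coordinate ball in $\cF$ we choose holomorphic frames for the line bundles
that belong to a basis of the character group of $T$. Then
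\begin{equation}\label{frame}
|F|=|f|\,e^{-p_\lambda}
\end{equation}
with $f$ holomorphic and $p_\lambda$ a smooth real function that is linear in
$\lambda$. We have $\omega_\lambda=dd^cp_\lambda$, where
$dd^c=(i/\pi)\partial\bar\partial$. Both $p_\lambda$ and $\omega_\lambda$ extend by
linearity to real $\lambda$. The Poincar\'e--Lelong formula gives for every
constant $m$
\begin{equation}\label{PL}
e(F,\varphi)=\int_{\cF}(\log|F|-m)\,dd^c\varphi\, .
\end{equation}

We shall mostly work with bounded forms. All derivatives of a bounded form by
elements of the Lie algebra are bounded, as one sees by applying Cauchy's estimates
in a fixed chart to the left translates of $F$. We fix a non-zero scalar-valued
cusp form $h$, of weight $\lambda_0$ say; if $\Gamma$ is cocompact we take $h=1$.
Since cusp forms are rapidly decreasing, $hF$ is bounded for every modular form
$F$.

The letters $c$ and $C$ denote positive constants that may change from line to
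line. They may depend on $\Gamma$ and on a given compact set, but never on
$\lambda$ or $F$. We write $A\asymp B$ if $cB\leq A\leq CB$.
\end{section}

\begin{section}{A spectral gap}\label{sec-gap}
Let $\beta$ be one of the roots $\beta_i$. Since $\beta$ is non-compact, we can
choose a root vector $E\in\mathfrak g_\beta$ with
$$
[E,\bar E]=\beta^\vee\, .
$$
Note that $\bar E\in\mathfrak p^-$. Write $E=X_1+iX_2$ with
$X_1,X_2\in\mathfrak g$. The one-parameter groups of $X_1$ and $X_2$ generate a
closed subgroup $H$ of a simple factor of $G$, and $H$ is locally isomorphic to
${\rm SL}(2,\RR)$. For a real function $u$ we have $|Eu|^2=(X_1u)^2+(X_2u)^2$.

We use two known results. Let $L^2_0$ be the orthogonal complement of the constants
in $L^2(\Gamma\backslash G)$.
\begin{enumerate}
\item[(a)] The restriction of $L_0^2$ to a simple factor of $G$ has no almost
invariant vectors. See \cite{Bekka} for simple $G$, and \cite[Thm.\ 1.12]{KM} and
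\cite{KS} for irreducible lattices in general.
\item[(b)] If a unitary representation of a connected simple Lie group with finite
centre has no almost invariant vectors, then one of its tensor powers is weakly
contained in the regular representation. See \cite{Cowling,Moore}.
\end{enumerate}

For a real function $u$ on $\Gamma\backslash G$ we write
$\Var(u)=\int u^2-(\int u)^2$.

\begin{lemma}\label{lem-gap}
There is a constant $\sigma>0$ such that $\sigma\Var(u)\leq\int|Eu|^2$ for all
smooth real functions $u$ on $\Gamma\backslash G$ with $u$ and $Eu$ bounded.
\end{lemma}

\begin{proof}
If not, there are such functions $u_n\in L_0^2$ of norm $1$ with $X_1u_n\to0$ and
$X_2u_n\to0$ in $L^2$. We have
$$
\|\exp(tX_i)u_n-u_n\|\leq|t|\,\|X_iu_n\|\, .
$$
Every compact subset of $H$ consists of products of a bounded number of elements
$\exp(tX_i)$ with $|t|\leq1$. So the $u_n$ are almost invariant under $H$, and so
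are their tensor powers. By (a) and (b) some tensor power of $L_0^2$, restricted to
$H$, is weakly contained in the regular representation of $H$. Hence $H$ is
amenable, which is false.
\end{proof}

We fix a $\sigma$ that works for all $\beta_i$. Given a weight $\lambda$ we write
$k=k(\lambda)$, and we always choose $\beta$ with $\lambda(\beta^\vee)=k$.
\end{section}

\begin{section}{The size of a modular form}\label{sec-size}
The estimates of this section involve the weight only through $k$.

\begin{proposition}\label{prop-variance}
Let $F\neq0$ be a bounded modular form of weight $\lambda$. Then $k\geq0$, and for
every $s>0$ we have
$$
\Var(|F|^s)\leq\frac{ks}{4\sigma}\int|F|^{2s}\, .
$$
\end{proposition}

\begin{proof}
We have $\bar EF=0$, hence $E\bar F=0$ and $\bar EEF=-\beta^\vee F=-kF$. For
$\epsilon>0$ put $\rho=|F|^2+\epsilon$. Then
\begin{equation}\label{derivatives}
E\rho=\bar F\,EF,\qquad \bar EE\rho=|EF|^2-k|F|^2\, .
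\end{equation}
If a smooth function $v$ and its first derivatives are bounded, then
$\int\bar Ev=0$, because the measure is finite and right invariant. For $v=E\rho$
this gives $k\int|F|^2=\int|EF|^2$, so $k\geq0$.

From \eqref{derivatives} we get $\bar EE\rho\geq|E\rho|^2/\rho-k\rho$. With
$u=\rho^{s/2}$ it follows that
\begin{align*}
\bar EE(\rho^s)&=s\rho^{s-1}\bar EE\rho+s(s-1)\rho^{s-2}|E\rho|^2\\
&\geq s^2\rho^{s-2}|E\rho|^2-ks\rho^s=4|Eu|^2-ks\,u^2\, .
\end{align*}
The integral of the left hand side is zero. By Lemma \ref{lem-gap} we find
$$
\sigma\Var(u)\leq\int|Eu|^2\leq\frac{ks}{4}\int u^2\, ,
$$
and we let $\epsilon$ go to $0$.
\end{proof}

The zero set of $F$ has measure zero. We denote by $m=m(F)$ a median of $\log|F|$,
that is, a real number such that both $\{\log|F|\geq m\}$ and $\{\log|F|\leq m\}$
have measure at least $1/2$ in $\Gamma\backslash G$.

\begin{theorem}\label{thm-weak}
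Let $F\neq0$ be a bounded modular form of weight $\lambda$. For all $t>0$ we have
\begin{equation}\label{weak}
\vol\big\{\,\big|\log|F|-m\big|>t\,\big\}\leq\frac{9k}{\sigma t}\, .
\end{equation}
Moreover, for $s=\sigma/(10\kappa)$ we have
\begin{equation}\label{moment}
\int|F|^{2s}\leq3\,e^{2sm}\, .
\end{equation}
\end{theorem}

\begin{proof}
Let $s>0$ be such that $a=ks/(4\sigma)$ is less than $1/36$. Put $u=|F|^s$ and
$b=\int u$. Proposition \ref{prop-variance} says that $\Var(u)\leq a(\Var(u)+b^2)$,
so $\Var(u)\leq2ab^2$. Let $S$ be the set where $2b/3\leq u\leq 4b/3$. By
Chebyshev's inequality the complement of $S$ has measure at most $18a<1/2$. Hence
$S$ meets both $\{u\geq e^{sm}\}$ and $\{u\leq e^{sm}\}$, and therefore
$$
2b/3\leq e^{sm}\leq4b/3\, .
$$
On $S$ we thus have $\big|\log|F|-m\big|\leq(\log2)/s$.

For \eqref{weak} we may assume that the right hand side is less than $1$. Then
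$s=1/t$ is admissible, and the set in question has measure at most
$18a=9k/(2\sigma t)$. For \eqref{moment} we have $a<1/40$, and hence
$\int u^2\leq(1+2a)b^2\leq3e^{2sm}$.
\end{proof}

Let now $F\neq0$ be any modular form. Since $hF^n$ is bounded for all $n\geq1$, we
have $\lambda_0(\beta^\vee)+nk\geq0$, so again $k\geq0$. Passing from $F$ to $hF$
therefore changes $\kappa$, $N$ and $\log(2N/\kappa)$ only by bounded factors. For
unbounded $F$ we put $m(F)=m(hF)$.
\end{section}

\begin{section}{Equidistribution of the zeros}\label{sec-zeros}
We abbreviate
$$
\ell=\log(2N/\kappa)\, .
$$
Note that $\ell\geq\log 2$ and $\kappa\ell\leq2N$. We need the following standard
fact on plurisubharmonic functions. It follows from \cite[Thm.\ 4.4.5]{Hormander}
by using chains of balls.

\begin{lemma}\label{lem-psh}
Let $U\subset\CC^d$ be a domain, $B\subset U$ a compact set and $A>0$. There are
$c,C>0$ such that every plurisubharmonic function $v$ on $U$ with $v\leq A$ and
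$\max_Bv\geq-A$ satisfies $\int_Be^{c|v|}\leq C$.
\end{lemma}

\begin{lemma}\label{lem-sup}
Let $\Omega\subset\cF$ be compact. Every bounded modular form $F\neq 0$ satisfies
$\log|F|\leq m+C\kappa\ell$ on $\Omega$.
\end{lemma}

\begin{proof}
We use a fixed finite set of charts. Let $x\in\Omega$. The Taylor polynomial of
degree $1$ of $p_\lambda$ at $x$ is the real part of a holomorphic function, so we
may absorb it into $f$ in \eqref{frame}. Then $|F|=|f|e^{-p}$, with $p(x)=0$ and
$|p|\leq C\kappa$ on the ball $B$ with centre $x$ and radius $c(\kappa/N)^{1/2}$.
Take $s=\sigma/(10\kappa)$. Since $|f|^{2s}$ is subharmonic and $sp$ is bounded on
$B$, we get from \eqref{moment}
$$
|F(x)|^{2s}\leq C\,(N/\kappa)^d\int_B|F|^{2s}\leq C\,(N/\kappa)^de^{2sm}\, .
$$
Here we used that a compact subset of $\cF$ maps to $\Gamma\backslash\cF$ with
bounded multiplicity. Taking logarithms gives the result.
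\end{proof}

\begin{proposition}\label{prop-L1}
Let $\Omega\subset\cF$ be compact. Every modular form $F\neq0$ satisfies
$$
\int_\Omega\big|\log|F|-m\big|\leq C\kappa\ell\, .
$$
\end{proposition}

\begin{proof}
Since $\log|h|$ is locally integrable, we may assume that $F$ is bounded. We may
also assume that $\Omega$ is a closed ball inside a slightly larger open coordinate
ball $U$. With $f$ as in \eqref{frame} the function $v=(\log|f|-m)/N$ is
plurisubharmonic on $U$, and $v\leq C$ by Lemma \ref{lem-sup}. If $t$ is a large
enough multiple of $\kappa$, the set in \eqref{weak} is too small to contain the
image of $\Omega$. Hence $\max_\Omega v\geq-C$.

Put $w=\big|\log|F|-m\big|$. Lemma \ref{lem-psh} gives $\int_\Omega w^2\leq CN^2$.
With $t_0=N^2/\kappa$ we now find from \eqref{weak}
$$
\int_\Omega w\leq\int_\Omega\min(w,t_0)+\frac1{t_0}\int_\Omega w^2
\leq C\kappa+C\int_\kappa^{t_0}\frac{\kappa}{t}\,dt+C\kappa\leq C\kappa\ell\, .
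\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-zeros}]
Combine Proposition \ref{prop-L1} with \eqref{PL}.
\end{proof}

We note a consequence for the mass. A section of the $N$th power of a positive line
bundle can be exponentially small in $N$ on an open set. For fixed $k$ a modular
form can only be polynomially small.

\begin{corollary}
Let $\Gamma$ be cocompact and $U\subset\Gamma\backslash G$ a non-empty open set.
There is a constant $C$ such that every modular form $F\neq 0$ satisfies
$$
\int_U|F|^2\geq(\kappa/2N)^{C\kappa}\int|F|^2\, .
$$
\end{corollary}

\begin{proof}
By \eqref{weak} we have $\log|F|\geq m-C\kappa$ on at least half of $U$, while
$\log|F|\leq m+C\kappa\ell$ everywhere by Lemma \ref{lem-sup}.
\end{proof}
\end{section}

\begin{section}{Orders of vanishing}\label{sec-order}
We put
$$
R=(\kappa N^{d-1})^{1/d}\, .
$$
Then $1\leq R\leq N$, and $\kappa\ell\leq CR$ because $d\geq2$.

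The orbit $H\cdot o$ is a complex curve in $\cF$. We choose holomorphic coordinates
$(z,w)\in\CC\times\CC^{d-1}$ centred at $o$ in which it is given by $w=0$. For
$0<r\leq1$ we consider the boxes
$$
P_r=\{|z|\leq1,\ |w|\leq r\},\qquad P'_r=\{|z|\leq1/e,\ |w|\leq r/e\}\, .
$$
We may assume that the chart contains a neighbourhood of $P_1$. These boxes are
long in the direction of the curve, but the metric of $L_\lambda$ hardly varies in
that direction.

\begin{lemma}\label{lem-frame}
The frame of $L_\lambda$ near $P_1$ can be chosen so that $|F|=|f|e^{-p}$ with
$|p|\leq C(\kappa+N|w|^2)$ on $P_1$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda'+k\beta/2$, so that $\lambda'(\beta^\vee)=0$. The second
summand contributes $O(\kappa)$ to $p_\lambda$. At $o$ the form $\omega_{\lambda'}$
is a constant multiple of $(X,Y)\mapsto\lambda'([X,Y])$, where $\lambda'$ is
extended by zero on the root spaces. Hence $E$ and $\bar E$ lie in its kernel. By
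invariance the tangent line of $H\cdot o$ lies in the kernel of $\omega_{\lambda'}$
at every point of this curve. On $w=0$ we therefore have
$$
\frac{\partial^2p_{\lambda'}}{\partial z\,\partial\bar z}=0,\qquad
\frac{\partial^2p_{\lambda'}}{\partial w_i\,\partial\bar z}=0\, .
$$
So $p_{\lambda'}(z,0)$ is the real part of a holomorphic function $a(z)$, and the
functions $b_i(z)=(\partial p_{\lambda'}/\partial w_i)(z,0)$ are holomorphic.
Taylor's formula gives
$$
p_{\lambda'}={\rm Re}\Big(a(z)+2\sum b_i(z)w_i\Big)+O(N|w|^2)\, ,
$$
and we absorb the first term into $f$.
\end{proof}

Let $F\neq0$ be bounded and let $g$ lie in a fixed compact subset of $G$. We apply
the lemma to the translate $x\mapsto F(gx)$. By Lemma \ref{lem-sup} the
corresponding function $f$ satisfies
\begin{equation}\label{upper}
\log|f|\leq m+C(\kappa\ell+Nr^2)\quad\text{on }P_r\, .
\end{equation}
Schwarz's lemma on the lines through the origin then shows that
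\begin{equation}\label{schwarz}
\log|F|\leq m+C(\kappa\ell+Nr^2)-\ord_{g\cdot o}F\quad\text{on }gP'_r\, .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-order}]
Multiplying by $h$ we may assume that $F$ is bounded. Take $r=(R/N)^{1/2}$. The
image of $gP_r'$ in $\Gamma\backslash\cF$ has measure at least
$c\,r^{2d-2}=c\,\kappa/R$. By \eqref{weak}, with $t$ a large multiple of $R$, we
conclude that
\begin{equation}\label{lower}
\max_{gP_r'}\log|F|\geq m-CR\, .
\end{equation}
Comparing this with \eqref{schwarz} gives $\ord_{g\cdot o}F\leq CR$.
\end{proof}

The same argument bounds the measure of the set where $F$ is very small.

\begin{proposition}\label{prop-exp}
Let $\Omega\subset\cF$ be compact. Every modular form $F\neq0$ satisfies
$$
\int_\Omega\exp\Big(c\,\big|\log|F|-m\big|/R\Big)\leq C\, .
$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem-psh} for $h$ and the Cauchy--Schwarz inequality we may assume
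that $F$ is bounded. Take $g$, $f$ and $r$ as above. The function
$v(z,w)=(\log|f(z,rw)|-m)/R$ is plurisubharmonic on the interior of $P_1$. By
\eqref{upper} and \eqref{lower} it satisfies $v\leq C$ and $\max_{P_1'}v\geq-C$.
Let $\Phi$ be the integrand in the proposition. By Lemmas \ref{lem-psh} and
\ref{lem-frame} the average of $\Phi(gx)$ over $x\in P_r'$ is bounded, if $c$ is
small enough.

Now integrate over the compact set of all $g$ for which $gP_1$ meets $\Omega$. For
each $x\in P_r'$ the integral of $\Phi(gx)$ over this set is at least a fixed
multiple of $\int_\Omega\Phi$, and the result follows.
\end{proof}
\end{section}

\begin{section}{Poincar\'e series}\label{sec-poincare}
In this section and the next $\Gamma$ is torsion-free. We need a lower bound for
the dimension of the space $M_\lambda$ of modular forms that is uniform near the
wall. Let $\rho_c$ and $\rho_n$ be half the sums of the compact and of the
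non-compact positive roots, and put
$$
d_\lambda=\prod_{\alpha>0}(\lambda+\rho_c-\rho_n)(\alpha^\vee)\, .
$$
For Picard modular forms $d_\lambda=(j+1)(k-2)(j+k-1)$.

\begin{lemma}\label{lem-dim}
There is a constant $k_0$ such that $\dim M_\lambda\geq c\,d_\lambda>0$ for all
weights with $k(\lambda)\geq k_0$.
\end{lemma}

\begin{proof}
We recall some classical facts, see \cite{HC,Godement}. For large $k$ there is a
holomorphic discrete series $\pi$ whose lowest $K$-type has highest weight
$\lambda$, and its formal degree is $c\,d_\lambda$. Let
$\phi(g)=\langle\pi(g)v,v\rangle$, with $v$ a unit highest weight vector of this
$K$-type. If $\phi$ is integrable, the reproducing kernel of the space of square
integrable forms of weight $\lambda$ is given on the diagonal by
$$
\mathcal K(x)=c\,d_\lambda\sum_{\gamma\in\Gamma}\phi(x^{-1}\gamma x)\, .
$$
In particular $\mathcal K\geq0$ and $\dim M_\lambda\geq\int\mathcal K$.

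We have $G=KAK$, where $A$ has coordinates $t_i$ attached to Harish-Chandra's
strongly orthogonal roots $\gamma_i$. The compression of $\pi(a)$ to the lowest
$K$-type acts on a vector of weight $\nu$ by
$\prod(\cosh t_i)^{-\nu(\gamma_i^\vee)}$. The orbit of $\gamma_i$ under the Weyl
group of $K$ has a non-compact simple root as its lowest element. Since $\lambda$
is dominant for $K$, it follows that $\nu(\gamma_i^\vee)\geq k$. Hence
$|\phi|\leq b^k$, where $b=\prod(\cosh t_i)^{-1}$.

The function $b$ does not depend on $\lambda$, is less than $1$ outside $K$, and
decays exponentially with the distance in $D$. So for $k\geq k_0$ the function
$\phi$ is integrable, and $\sum_{\gamma\neq1}b(x^{-1}\gamma x)^k\leq1/2$ for all
$x$ in a fixed neighbourhood of $1$. There $\mathcal K(x)\geq c\,d_\lambda/2$.
\end{proof}

Vanishing to order $q$ at a point of $\cF$ imposes at most $q^d$ linear conditions.
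After increasing $k_0$ we therefore find at every point a non-zero form that
vanishes to order at least $c\,d_\lambda^{1/d}$. Every positive root other than
$\beta$ involves a simple root other than $\beta$, so we obtain the following.

\begin{corollary}\label{cor-attained}
Fix $\epsilon>0$. Suppose that $k\geq k_0$ and that
$\lambda(\alpha^\vee)\geq\epsilon N$ for all simple roots $\alpha\neq\beta$. Then
for every $x\in\cF$ there is a form $F\neq0$ of weight $\lambda$ with
$\ord_xF\geq cR$, where $c$ may depend on $\epsilon$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm-sharp} (1)]
By Lemma \ref{lem-dim} there is a scalar weight $\lambda_1$ with $k(\lambda_1)>0$
and $\dim M_{\lambda_1}\geq2$. Choose $h_1\neq0$ in this space, and then
$h_2\neq0$ vanishing at a point where $h_1$ does not vanish. As the divisors
differ, there is a test form $\varphi$ with $e(h_1,\varphi)-e(h_2,\varphi)=1$.

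Let $a=\max_i\lambda_1(\beta_i^\vee)$ and suppose that $k\geq2(k_0+a)$. The integer
$n=\lfloor(k-k_0)/a\rfloor$ is at least $k/2a$, and $k(\lambda-n\lambda_1)\geq k_0$.
So there is a form $F_0\neq0$ of weight $\lambda-n\lambda_1$. We have
$$
e(h_1^nF_0,\varphi)-e(h_2^nF_0,\varphi)=n\, ,
$$
and one of the two terms has absolute value at least $k/4a$.
\end{proof}
\end{section}

\begin{section}{Modular curves}\label{sec-curves}
Let $G={\rm SU}(2,1)$, so that $d=3$ and $H={\rm SU}(1,1)$. We assume that
$\Gamma\backslash D$ contains a compact totally geodesic complex curve. This holds
for example for the covers of the Picard modular surface of discriminant $-3$,
which contains the Shimura curve $T_2$ of \cite{CvdG}. We shall see that a form
that vanishes to maximal order at one suitable point over this curve is unusually
small at all scales around the curve.

The group $L=HT$ is the stabilizer of a totally geodesic disc in the ball. After
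conjugating $\Gamma$ we may assume that $Y=\Gamma\backslash\Gamma L$ is a compact
submanifold of $\Gamma\backslash G$. Write $\mathfrak g=\mathfrak l\oplus\mathfrak q$,
where $\mathfrak q\cong\CC^2$ is the standard representation of $H$, with its
standard $T$-invariant norm. The map $(y,\xi)\mapsto y\exp\xi$ identifies
$Y\times\{|\xi|<\delta\}$, for some $\delta>0$, with a relatively compact
neighbourhood $U$ of $Y$. On $U$ the invariant measure is comparable to the product
measure. For $g\in L$ we have
\begin{equation}\label{normal}
y\exp(\xi)\,g=yg\exp({\rm Ad}(g^{-1})\xi)\, .
\end{equation}
In $H$ we use the elements
$$
r_\theta=\begin{pmatrix}e^{i\theta}&0\\0&e^{-i\theta}\end{pmatrix}\in T,\qquad
a_t=\begin{pmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{pmatrix}\, .
$$

For $x\in\Gamma\backslash G$ the function $g\mapsto F(xg)$ on $H$ is the lift of a
holomorphic function $f$ of weight $k$ on the unit disc. Thus
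$|F(xg)|=|f(z)|(1-|z|^2)^{k/2}$ with $z=g\cdot0$. Since $\log|f|$ is subharmonic
we get for $t\geq0$
\begin{equation}\label{submean}
\log|F(x)|\leq\frac1{2\pi}\int_0^{2\pi}\log|F(xr_\theta a_t)|\,d\theta+kt\, .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-sharp} (2)]
Along our sequence of weights we have $\ell\asymp\log(j/k)\to\infty$ and
$\kappa\ell=o(R)$. We may discard finitely many terms. By Corollary
\ref{cor-attained} for the weight $\lambda-\lambda_0$, and multiplication by $h$,
there is a bounded form $F\neq0$ of weight $\lambda$ with $\ord_oF\geq2c_0R$ for a
constant $c_0>0$.

Apply \eqref{schwarz} with $r$ a small multiple of $(R/N)^{1/2}$. It shows that
$\log|F|\leq m-c_0R$ on a set of the form
$$
W=\{y\exp\xi:\ y\in Y_0,\ |\xi|\leq\varrho\}\, ,
$$
with $Y_0\subset Y$ a fixed non-empty open set and $\varrho\asymp(R/N)^{1/2}$. Note
that
$$
R\varrho^4\asymp\kappa,\qquad\log(1/\varrho)\asymp\ell\, .
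$$
By Lemma \ref{lem-sup} we can choose $C$ such that $v=m+C\kappa\ell-\log|F|$ is
non-negative on $U$. On $W$ we have $v\geq c_0R$.

For even integers $t$ with $0\leq t\leq\frac14\log(1/\varrho)$ consider the shells
$$
A_t=\{y\exp\xi:\ y\in Y,\ \varrho e^t/4<|\xi|\leq\varrho e^t\}\, .
$$
They are disjoint and invariant under $T$. They lie in the neighbourhood $U'$ of
$Y$ given by $|\xi|\leq\varrho^{3/4}$, whose measure tends to $0$. If $x\in A_t$,
then by \eqref{normal} the points $xr_\theta a_t$ have normal coordinate at most
$\varrho^{1/2}$, so they lie in $U$. We integrate \eqref{submean} over $A_t$ and
find
$$
\int_{A_t}v\geq c_0R\,\vol\{x\in A_t:\ xa_t\in W\}-kt\,\vol(A_t)\, .
$$

The matrix $a_t$ has orthogonal eigenlines on $\mathfrak q$ with eigenvalues
$e^{\pm t}$. If $y\exp\xi\in W$ and the component of $\xi$ on the expanding line has
norm greater than $\varrho/4$, then $y\exp(\xi)a_{-t}\in A_t$ by \eqref{normal}.
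Hence the first term on the right is at least $cR\varrho^4\geq c\kappa$. The number
of shells is at least $c\ell$. Summing over them and using $\vol(U')\to0$ we obtain
\begin{equation}\label{mass}
\int_{U'}(m-\log|F|)\geq c\,\kappa\ell\, .
\end{equation}

Now consider the functions $(m-\log|F|)/(\kappa\ell)$ on $\cF$. They are locally
bounded in $L^1$ by Proposition \ref{prop-L1}. By \eqref{moment} their negative
parts have integral $O(1/\ell)$ over $\Gamma\backslash\cF$. So a subsequence
converges weakly to a positive $\Gamma$-invariant measure $\nu$ on $\cF$. Since
$U'$ shrinks to $Y$, it follows from \eqref{mass} that $\nu$ gives positive mass to
the inverse image of $Y/T$, which is a null set. Therefore $\nu$ is not a smooth
function. As pluriharmonic distributions are smooth, there is a test form $\varphi$
with $\langle\nu,dd^c\varphi\rangle\neq0$. By \eqref{PL} the quotient
$e(F,\varphi)/(\kappa\ell)$ has a non-zero limit along the subsequence.
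\end{proof}
\end{section}

\begin{section}{The roots of covariants}\label{sec-roots}
Let $\Gamma$ be any lattice in $G={\rm SU}(2,1)$ or $G={\rm Sp}(4,\RR)$. Then $d$
equals $3$ or $4$, and the fibre $\cF_z$ over $z\in D$ is a projective line. The
restriction of a form $F$ of weight $(j,k)$ to $\cF_z$ is the value at $z$ of the
classical vector-valued form, a binary form of degree $j$. The restriction of
$\omega_\lambda$ is $j\nu_z$, where $\nu_z$ is the probability measure on $\cF_z$
that is invariant under the stabilizer of $z$.

For almost all $z$ the binary form is not zero. If $x_1,\ldots,x_j$ are its roots,
we define their discrepancy by
$$
\Delta(F,z)=\sup_\psi\Big|\frac1j\sum_{i=1}^j\psi(x_i)-\int_{\cF_z}\psi\,d\nu_z\Big|\, ,
$$
where $\psi$ runs through the smooth real functions on $\cF_z$ with
$|dd^c\psi|\leq\nu_z$.

\begin{proposition}\label{prop-roots}
Let $B\subset D$ be compact and let $F\neq0$ have weight $(j,k)$ with $j>k$. Then
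$$
\int_B\Delta(F,z)\,dz\leq C\,\frac{\kappa}{j}\log\frac{2j}{\kappa}\, ,
$$
and for every $\epsilon>0$ the set of $z\in B$ with $\Delta(F,z)>\epsilon$ has
measure at most $C\exp(-c\,\epsilon\,(j/\kappa)^{1/d})$.
\end{proposition}

\begin{proof}
The Poincar\'e--Lelong formula on the fibre gives
$$
j\,\Delta(F,z)\leq\int_{\cF_z}\big|\log|F|-m\big|\,d\nu_z\, .
$$
As $N\asymp j$, the first statement follows from Proposition \ref{prop-L1}. By
Jensen's inequality and Proposition \ref{prop-exp} we have
$\int_B\exp(cj\Delta(F,z)/R)\,dz\leq C$. Since $j/R\asymp(j/\kappa)^{1/d}$, this
gives the second statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-covariants}]
In \cite{CvdG} the form that belongs to a covariant $J$ of order $j$ is a section of
${\rm Sym}^j$ of a rank $2$ eigenbundle of the Hodge bundle, twisted by a line
bundle. The fibre of this eigenbundle at the curve $y^3f_1=f_4$ is identified with
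the space of linear forms by $h\mapsto h\,dx/(f_1y^2)$. Under this identification
the value of the form is a non-zero multiple of $J(f_4,f_1)$.

Since $|f_1y^2|^2=|f_4|^{4/3}|f_1|^{2/3}$, the Hodge metric on the fibre is a
constant multiple of \eqref{hodge}. The Hodge metric is invariant under the group,
so $\nu_z$ is its Fubini--Study measure. This is the measure in the statement.

Let $F_j$ be the form that belongs to $J_j$. By Proposition \ref{prop-roots} with
$d=3$, the set of $z\in B$ with $\Delta(F_j,z)>\epsilon$ has measure at most
$C\exp(-c\,\epsilon(\log j)^{4/3})$ for large $j$. This is summable over $j$. By the
Borel--Cantelli lemma $\Delta(F_j,z)\to0$ for almost all $z\in D$. Finally, the
period map is locally a submersion from the space of pairs $(f_4,f_1)$ with
${\rm disc}(f_4f_1)\neq0$ to $D$, so the exceptional pairs form a null set.
\end{proof}
\end{section}

\end{document}
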